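\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\D}{\Delta}
\newcommand{\les}{\preceq_{\imath}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\ssf}{\mathfrak{s}}
\newcommand{\mc}[1]{\langle #1\rangle}

\begin{document}

\title[Complexes of multichains]{A short proof of the Nazir--Welker theorem on complexes of multichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazir and Welker attach to each strictly increasing map $[r]\to[2r]$ a relation on the $r$-multichains of a finite poset $P$. Their main theorem says that the clique complex of this relation subdivides the order complex of $P$ if the relation is reflexive, and is not homeomorphic to it otherwise. We give a short, self-contained proof. The subdivision comes from cutting a step function into $r$ pieces. The converse is read off from six points of a lattice path. The same argument determines the maps for which the two complexes are homotopy equivalent for all $P$, which answers a question of Nazir and Welker.
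\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite poset, $\D(P)$ its order complex, and $P_r$ the set of its $r$-multichains $\pf: p_1\le\cdots\le p_r$. Put $[n]=\{1,\ldots,n\}$. Given a strictly increasing map $\imath:[r]\to[2r]$, Nazir and Welker \cite{NW} define a relation on $P_r$ by
\[
\pf\les\qf \quad:\Longleftrightarrow\quad \text{for all } s,t\in[r]:\quad
\begin{cases}
p_t\ge q_s & \text{if } s\le \imath(t)-t,\\
p_t\le q_s & \text{if } s> \imath(t)-t.
\end{cases}
\]
Two distinct multichains are adjacent in the graph $G_\imath(P_r)$ if they are related in either direction, and $\D(G_\imath(P_r))$ denotes the clique complex of this graph. Among these complexes are the edgewise subdivisions \cite{EG} of $\D(P)$ and the order complexes of the interval poset \cite{Wa} and of the zig-zag poset \cite{PRS}. Face numbers are studied in \cite{Na}.

The purpose of this note is to give a simpler proof of the main result of \cite{NW}.

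\begin{theorem}[{\cite[Theorem 1.1]{NW}}]\label{thm:main}
Let $P$ be a finite poset, $r\ge 2$ and $\imath:[r]\to[2r]$ strictly increasing. Then these conditions are equivalent:
\begin{enumerate}
\item $\les$ is reflexive on $P_r$;
\item $\D(G_\imath(P_r))$ is a subdivision of $\D(P)$;
\item $\D(G_\imath(P_r))$ and $\D(P)$ are homeomorphic.
\end{enumerate}
\end{theorem}

Subdivisions are geometric. That is, $K$ subdivides $\D$ if there is a bijection $|K|\to|\D|$ of the realizations which maps each simplex of $K$ affinely into a simplex of $\D$. For finite complexes such a bijection is a homeomorphism.

The only earlier proof we know is the one in \cite{NW}; all our references are to its arXiv version. There $(1)\Rightarrow(2)$ is proved by constructing a matrix for each point of $|\D(P)|$ and computing barycentric coordinates in four cases. The implication $(3)\Rightarrow(1)$ passes through a reduction to chains, a reduction to special maps $\imath$, and an analysis of dimension and purity in six subcases.

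For $(1)\Rightarrow(2)$ we use the same map as \cite{NW}, but regard the points of both complexes as monotone step functions. The inverse map then cuts a function into $r$ pieces and reverses some of them. This model of geometric realization is described by Drinfeld \cite{Dr}, who also credits Besser and Grayson and notes that Grayson applied it to edgewise subdivision. Concatenating copies of an ordered set and of its opposite is likewise a known device for simplicial sets (see \cite{Se,Ve}).

The new idea is in $(3)\Rightarrow(1)$, where we need no reduction to chains and no induction. We encode $\imath$ by a lattice path. If $\les$ is not reflexive, six points of the path yield either a clique that is too large, as in several subcases of \cite{NW}, or a $4$-cycle that raises the first Betti number. This also avoids a dimension inequality which is used in \cite{NW} but does not hold in general (see Example \ref{ex:dim}).

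As a by-product we answer \cite[Question 4.2(1)]{NW}. Consider the word of length $2r$ with the letter $E$ in the positions $\imath(1),\ldots,\imath(r)$ and the letter $N$ elsewhere. Call $\imath$ a \emph{block map} if this word is a concatenation of words of the forms $E^kN^k$ and $N^kE^k$, where $k\ge1$ may vary from factor to factor.

\begin{theorem}\label{thm:homotopy}
If $\imath$ is a block map, then $\D(G_\imath(P_r))$ is homotopy equivalent to $\D(P)$ for every finite poset $P$. If it is not, then the two complexes are not homotopy equivalent for any finite poset $P$ with $\dim\D(P)\ge3$.
\end{theorem}

Section \ref{sec:basic} translates the relation $\les$ into a lattice path. Section \ref{sec:top} proves Theorem \ref{thm:main}. Section \ref{sec:final}, which is not needed for that proof, contains the proof of Theorem \ref{thm:homotopy}, an example and a question. No result of \cite{NW} is assumed.

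\section{The relation $\les$ as a lattice path}\label{sec:basic}

From now on $r\ge1$, $P$ is nonempty, $K=\D(G_\imath(P_r))$ and $d=\dim\D(P)$.

The \emph{shuffle} of two $r$-tuples $\pf$ and $\qf$ is the sequence of length $2r$ with $p_1,\ldots,p_r$ in the positions $\imath(1),\ldots,\imath(r)$ and $q_1,\ldots,q_r$, in this order, in the other positions. In it $q_s$ precedes $p_t$ exactly when $s\le\imath(t)-t$. Hence, as observed in \cite{NW},
\[
\pf\les\qf\quad\Longleftrightarrow\quad\text{the shuffle of $\pf$ and $\qf$ is weakly increasing.}
\]

\begin{lemma}\label{lem:faces}
The relation $\les$ is contained in a partial order on $P_r$. Thus the vertices of a face of $K$ have a unique listing $\pf^1,\ldots,\pf^m$ with $\pf^j\les\pf^k$ for all $j<k$. Their entries form a chain in $P$.
\end{lemma}

\begin{proof}
If $\pf\les\qf$, then $p_t\le q_t$ when $\imath(t)<2t$ and $p_t\ge q_t$ when $\imath(t)\ge 2t$. These inequalities define a partial order. Any two entries of vertices of a face are comparable, since they occur in one multichain or in one weakly increasing shuffle.
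\end{proof}

Let $L$ be the set of lattice points on the path from $(0,0)$ to $(r,r)$ whose $k$th unit step goes east if $k$ is in the image of $\imath$, and north otherwise. So $(x,y)\in L$ if and only if $p_1,\ldots,p_x$ and $q_1,\ldots,q_y$ together occupy the first $x+y$ positions of the shuffle.

Given a chain $C: c_0<\cdots<c_n$ of length $n\ge1$ in $P$, put
\[
\nu_i(\pf)=\#\{t : p_t<c_i\}\qquad\text{for } \pf\in P_r,\ i\in[n].
\]
For integers $0\le x_1\le\cdots\le x_n\le r$, let $\mc{x_1,\ldots,x_n}$ be the unique $r$-multichain in $C$ with $\nu_i=x_i$ for all $i$. These are the usual coordinates for edgewise subdivisions (see \cite[Section 6]{BR}).

\begin{lemma}\label{lem:path}
If $\pf\les\qf$, then $(\nu_i(\pf),\nu_i(\qf))\in L$ for all $i\in[n]$. The converse holds if all entries of $\pf$ and $\qf$ lie in $C$.
\end{lemma}

\begin{proof}
The condition $(\nu_i(\pf),\nu_i(\qf))\in L$ says that the entries less than $c_i$ form an initial segment of the shuffle. Every weakly increasing sequence has this property. A sequence in $C$ which has it for all $i$ is weakly increasing.
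\end{proof}

We recover the criterion of \cite[Lemma 2.3(1)]{NW}.

\begin{lemma}\label{lem:reflexive}
For $d\ge1$ the following are equivalent:
\begin{itemize}
\item[(a)] $\les$ is reflexive;
\item[(b)] $(x,x)\in L$ for $0\le x\le r$;
\item[(c)] $\imath(t)\in\{2t-1,2t\}$ for all $t\in[r]$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a)$\Rightarrow$(b), take a chain $c_0<c_1$ and apply Lemma \ref{lem:path} to $\mc{x}\les\mc{x}$. If (b) holds, then for each $t$ exactly one of the steps $2t-1$ and $2t$ goes east, which is (c). If (c) holds, then the shuffle of $\pf$ with itself is $p_1,p_1,\ldots,p_r,p_r$, which gives (a).
\end{proof}

\section{Topology of the clique complex}\label{sec:top}

By the last assertion of Lemma \ref{lem:faces}, for every $\imath$ the rule $\pf\mapsto\frac1r(p_1+\cdots+p_r)$ extends to a continuous map
\[
f:|K|\longrightarrow|\D(P)|
\]
that sends each simplex affinely into a simplex. Both directions of Theorem \ref{thm:main} use this map.

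\begin{prop}\label{prop:sub}
If $\imath(t)\in\{2t-1,2t\}$ for all $t\in[r]$, then $f$ is bijective. Hence $K$ is a subdivision of $\D(P)$.
\end{prop}

\begin{proof}
We work with step functions on $[0,1]$ having finitely many steps. Two of them are identified if they agree outside a finite set, and conditions on their values are imposed only outside a finite set.

Write a point of $|K|$ as $\mu_1\pf^1+\cdots+\mu_m\pf^m$ with all $\mu_j>0$ and the vertices listed as in Lemma \ref{lem:faces}. Represent it by the step function $g$ that takes the values $\pf^1,\ldots,\pf^m$ on consecutive intervals of lengths $\mu_1,\ldots,\mu_m$. The hypothesis makes $\les$ reflexive, so
\begin{equation}\label{eq:monotone}
\text{the shuffle of $g(s)$ and $g(s')$ is weakly increasing whenever $s\le s'$.}
\end{equation}
Conversely, a step function $g:[0,1]\to P^r$ with \eqref{eq:monotone} has its values in $P_r$, and they form a face of $K$. It is monotone for the partial order of Lemma \ref{lem:faces}, so it takes each value on a single interval. Thus the points of $|K|$ are exactly the step functions $g:[0,1]\to P^r$ with \eqref{eq:monotone}. In the same way the points of $|\D(P)|$ are the weakly increasing step functions $h:[0,1]\to P$.

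Let $\varphi_t$ be the affine bijection from $[0,1]$ onto $I_t=[\frac{t-1}r,\frac tr]$ that is increasing if $\imath(t)=2t-1$ and decreasing if $\imath(t)=2t$. Then
\[
h\longmapsto g=(g_1,\ldots,g_r),\qquad g_t=h\circ\varphi_t,
\]
is a bijection from all step functions with values in $P$ to all step functions with values in $P^r$. For $s\le s'$, positions $2t-1$ and $2t$ of the shuffle of $g(s)$ and $g(s')$ hold the values of $h$ at the smaller and the larger of $\varphi_t(s),\varphi_t(s')$, respectively. So \eqref{eq:monotone} says that $h$ is weakly increasing on each $I_t$ and that its values on $I_t$ are at most its values on $I_{t+1}$. In other words, it says that $h$ is weakly increasing.

Therefore $g\mapsto h$ is a bijection $|K|\to|\D(P)|$. It equals $f$, because for each $p\in P$ the $p$-coordinate of $h$ is
\[
\operatorname{length}h^{-1}(p)=\frac1r\sum_{t=1}^r\operatorname{length}g_t^{-1}(p)
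=\frac1r\sum_{j=1}^m\mu_j\,\#\{t:p^j_t=p\}.\qedhere
\]
\end{proof}

We turn to the converse. Write $\beta_1$ for the dimension of $H_1(\,\cdot\,;\QQ)$.

\begin{prop}\label{prop:converse}
If $d\ge1$ and $\les$ is not reflexive, then $\dim K>d$ or $\beta_1(K)>\beta_1(\D(P))$.
\end{prop}

The Betti numbers are compared by means of the next lemma.

\begin{lemma}\label{lem:onto}
For every $\imath$ the map $f_*:H_1(K;\QQ)\to H_1(\D(P);\QQ)$ is surjective.
\end{lemma}

\begin{proof}
Let $C:c_0<c_1$ be an edge of $\D(P)$. For $0\le x<r$ the lattice path has a step from some $(x,y)$ to $(x+1,y)$. By Lemma \ref{lem:path}, each of $\mc{x}$ and $\mc{x+1}$ is equal or adjacent to $\mc{y}$. So $\mc{r}=(c_0,\ldots,c_0)$ and $\mc{0}=(c_1,\ldots,c_1)$ are joined by a path in $K$ which $f$ maps into the edge $C$. By concatenating such paths, we see that every closed edge path in $\D(P)$ is homotopic to the image of a closed path in $K$.
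\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
By Lemma \ref{lem:reflexive} the lattice path has two successive diagonal points $(u,u)$ and $(v,v)$ with $v\ge u+2$. Replacing the image of $\imath$ by its complement reverses $\les$, reflects $L$ in the diagonal and leaves $K$ unchanged. So we may assume that the path runs above the diagonal between these points:
\begin{equation}\label{eq:above}
x<y\quad\text{for all $(x,y)\in L$ with $u<x<v$ or $u<y<v$.}
\end{equation}
The first and last corners of this part of the path are $(u,b)$ and $(a,v)$, where
\[
b=\max\{y:(u,y)\in L\},\qquad a=\min\{x:(x,v)\in L\}.
\]
Thus $L$ contains the points
\begin{equation}\label{eq:six}
(u,u),\quad(u,u+1),\quad(u,b),\quad(u+1,b),\quad(a,v),\quad(v,v),
\end{equation}
not necessarily distinct, and we have $u+1<b\le v$ and $u\le a<v$.

\smallskip
\noindent\textsf{Case A:} $a=u$ or $d\le2$.

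Take a chain $C$ of length $d$. Consider the $d$ multichains
\[
\mc{u,\underbrace{a,\ldots,a}_{d-1-j},\underbrace{v,\ldots,v}_{j}},\qquad j=0,\ldots,d-1,
\]
followed by $\mc{u+1,v,\ldots,v}$ and $\mc{b,v,\ldots,v}$. If $\pf$ comes before $\qf$ in this list, then each pair $(\nu_i(\pf),\nu_i(\qf))$ is one of the points \eqref{eq:six} or is $(a,a)$. The latter occurs only for $d\ge3$, and then $(a,a)=(u,u)$. By Lemma \ref{lem:path} these $d+2$ distinct multichains form a clique. Hence $\dim K>d$.

\smallskip
\noindent\textsf{Case B:} $a>u$ and $d\ge3$.

Now $(u,v)\notin L$, so both $a$ and $b$ lie strictly between $u$ and $v$. Take a chain $C$ of length $3$ and the four distinct multichains
\[
\pf=\mc{u,u+1,a},\qquad \pf'=\mc{u,u,a},\qquad \qf=\mc{b,b,v},\qquad \qf'=\mc{u,b,v}.
\]
By \eqref{eq:six} and Lemma \ref{lem:path} we have $\pf,\pf'\les\qf$ and $\pf,\pf'\les\qf'$. So $\pf,\qf,\pf',\qf'$ is a $4$-cycle $\gamma$ in $K$.

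The edge $\{\pf,\qf\}$ lies in no triangle of $K$. Indeed, let $\ssf\in P_r$ be a third vertex and put $z_i=\nu_i(\ssf)$. By Lemma \ref{lem:faces} the triangle is listed in one of three orders. Each contradicts \eqref{eq:above}, by Lemma \ref{lem:path} and the monotonicity of the path:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\pf,\qf,\ssf: & (u,z_1),\ (b,z_1)\in L, & \text{so } z_1\le b<z_1;\\[2pt]
\pf,\ssf,\qf: & (u+1,z_2),\ (z_2,b)\in L, & \text{so } b\le z_2<b;\\[2pt]
\ssf,\pf,\qf: & (z_3,v),\ (z_3,a)\in L, & \text{so } a\le z_3<a.
\end{array}
\]
Hence $\gamma$ is not a boundary in $K$. But $f$ maps $\gamma$ into the simplex spanned by $C$, so $f_*[\gamma]=0$. The surjection of Lemma \ref{lem:onto} therefore has a nonzero kernel, and $\beta_1(K)>\beta_1(\D(P))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $P$ is an antichain, then all multichains are constant, $\les$ is equality and $K\cong\D(P)$, so all three conditions hold. Let $d\ge1$. Lemma \ref{lem:reflexive} and Proposition \ref{prop:sub} give $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear. Dimension and $\beta_1$ are invariant under homeomorphisms, so Proposition \ref{prop:converse} gives $(3)\Rightarrow(1)$.
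\end{proof}

\section{Further consequences and an open question}\label{sec:final}

The obstruction found in Case B is a homotopy invariant. It remains to treat the maps to which that case never applies. The retraction used for this is a variant of the closure operator in the proof of \cite[Theorem 1.3]{NW}.

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
If $\imath$ is not a block map, then some part of the path between successive diagonal points has more than one corner. Choose this part in the proof of Proposition \ref{prop:converse}. Then $a>u$, and for $d\ge3$ Case B gives $\beta_1(K)>\beta_1(\D(P))$.

Let $\imath$ be a block map. Then $[r]$ splits into consecutive intervals $B_1,\ldots,B_m$ such that the shuffle lists, for $j=1,\ldots,m$ in turn, the two runs $(p_t)_{t\in B_j}$ and $(q_t)_{t\in B_j}$ in some order. If the run from $\pf$ comes first, put $t_j=\max B_j$ and $\jmath(j)=2j-1$. Otherwise put $t_j=\min B_j$ and $\jmath(j)=2j$. Define $\bar\pf$ by $\bar p_t=p_{t_j}$ for $t\in B_j$.

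By the choice of the $t_j$ we have $\pf\les\bar\pf$. A weakly increasing sequence stays weakly increasing when a run of consecutive terms is overwritten by one of these terms. So $\pf\les\qf$ implies $\bar\pf\les\qf$, $\pf\les\bar\qf$ and $\bar\pf\les\bar\qf$. Hence $\sigma\cup\{\bar\pf:\pf\in\sigma\}$ is a face for every face $\sigma$ of $K$. The straight-line homotopy is therefore a deformation retraction of $K$ onto the subcomplex induced on the multichains that are constant on each $B_j$. This subcomplex is isomorphic to $\D(G_\jmath(P_m))$, which subdivides $\D(P)$ by Proposition \ref{prop:sub}.
\end{proof}

Theorem \ref{thm:homotopy} contains \cite[Theorem 1.3]{NW}, which gives the homotopy equivalence when the union of $\les$ with equality is a partial order. Indeed, suppose that $d\ge1$ and $\imath$ is not a block map. In the notation above we then have $u<b<v$. Pick $z$ with $(b,z)\in L$. By \eqref{eq:above} we have $z>b$, so $(u,z)\notin L$. Thus $\mc{u}\les\mc{b}\les\mc{z}$ violates transitivity.

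The next example shows that dimension alone cannot prove $(3)\Rightarrow(1)$.

\begin{example}\label{ex:dim}
Let $r=3$ and let $\imath$ have image $\{1,2,4\}$, as in \cite[Example 4.1]{NW}. Then
\[
L=\{(0,0),(1,0),(2,0),(2,1),(3,1),(3,2),(3,3)\}.
\]
Suppose that $\pf^1,\ldots,\pf^6$ is a face, listed as in Lemma \ref{lem:faces}, and let $C$ be the chain of its entries. By Lemma \ref{lem:path}, each sequence $\nu_i(\pf^1),\ldots,\nu_i(\pf^6)$ is weakly decreasing, contains $1$ and $2$ at most once each, and does not contain both $0$ and $3$. So it begins with four $3$'s or ends with four $0$'s. This forces $\pf^3=\pf^4$, a contradiction. For $d\ge2$ the multichains $\mc{2,3}$, $\mc{1,3}$, $\mc{0,3}$, $\mc{0,2}$, $\mc{0,1}$ do form a face.

Hence $\dim K=4$ whenever $d\ge2$. For $d=4$ the two dimensions agree. For $d\ge5$ the inequality $\dim K\ge d$, which is used in the second reduction in \cite[Section 3]{NW}, fails.
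\end{example}

For this $\imath$, Nazir and Welker find that the homotopy types already differ when $P$ is a chain of length two. This suggests the following question.

\begin{question}
Does the second assertion of Theorem \ref{thm:homotopy} hold for all finite posets $P$ with $\dim\D(P)=2$?
\end{question}

\end{document}
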